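\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\usepackage{hyperref}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $C^{1,\alpha}$ regularity with oblique boundary conditions]{A short proof of $C^{1,\alpha}$ regularity for degenerate fully nonlinear elliptic equations with oblique boundary conditions on $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Byun, Kim and Oh on the sharp $C^{1,\alpha}$ regularity of viscosity solutions of $|Du|^\gamma F(D^2u)=f$ with an oblique boundary condition on a $C^1$ domain. The boundary H\"older theory of Krylov--Safonov type behind the original proof is replaced by one doubling of variables. This gives a Lipschitz estimate up to a small additive error, which is enough for the improvement of flatness.
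\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We study the H\"older continuity, up to the boundary, of the gradient of a viscosity solution of
\begin{align}\label{equ}
\begin{cases}
|Du|^\gamma F(D^2u)=f & \text{in } \Omega,\\
\beta\cdot Du=g & \text{on } \partial\Omega.
\end{cases}
\end{align}
Here $\Omega\subset\R^n$ is a bounded $C^1$ domain, $\gamma\ge0$, the operator $F$ is uniformly elliptic, $f$ is continuous, and both $g$ and the oblique vector field $\beta$ are H\"older continuous.

Equations of this form go back to Birindelli and Demengel \cite{BD04}. Imbert and Silvestre \cite{IS13} proved that solutions are $C^{1,\alpha}$ in the interior, and Ara\'ujo, Ricarte and Teixeira \cite{ART15} found the optimal exponent. The Dirichlet problem is treated in \cite{BD14,AS23}.

When $\gamma=0$, boundary regularity is due to Milakis and Silvestre \cite{MS06} for the Neumann condition and to Li and Zhang \cite{LZ18} for the oblique condition. When $\gamma>0$, the Neumann problem on $C^2$ domains was studied by Banerjee and Verma \cite{BV22} and by Ricarte \cite{R20}. The sharp estimate for \eqref{equ} on $C^1$ domains, Theorem \ref{main} below, is due to Byun, Kim and Oh \cite{BKO}. It has since been extended to more general degeneracies and to Hamiltonian terms in \cite{BKK,BO,BR,Huo}.

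Our aim is a simpler proof of the theorem of \cite{BKO}. We keep the usual scheme of approximation by affine functions at geometric scales \cite{CC95,IS13}. Subtracting an affine function turns the equation into
\begin{align*}
|Du-q|^\gamma F(D^2u)=f,
\end{align*}
and the whole difficulty is to obtain compactness uniformly in $q\in\R^n$. In \cite{BKO} this comes from a boundary H\"older estimate. Its proof combines sliding paraboloids \cite{S07}, sliding cusps \cite{IS16}, barriers, a covering lemma for corkscrew domains and an $L^\epsilon$ estimate. The recent papers \cite{BKK,Huo} draw their compactness from the same estimate. The more elementary method of Ishii and Lions \cite{IL90} was set aside in \cite{BKO}, because its known versions for nonhomogeneous oblique problems ask for more regularity of $\beta$ and $\partial\Omega$.

Our observation is that this regularity is no longer needed if one gives up a true modulus of continuity. Suppose that $f$, $g$, the oscillation of $\beta$ and the slope of $\partial\Omega$ are at most $\epsilon$. We show that a solution with $|u|\le1$ satisfies
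\begin{align}\label{intro}
|u(x)-u(y)|\le C(|x-y|+\epsilon),
\end{align}
with $C$ independent of $q$. To prove this we double the variables in a norm adapted to $\beta$. The boundary then produces only errors of order $\epsilon$, and a linear term of order $\epsilon$ in the test function absorbs them. Since $\epsilon\to0$ in the compactness argument, \eqref{intro} is all that is required.

The degeneracy is handled twice by the same remark: a single vector $q$ cannot be close to two well separated slopes. For \eqref{intro} we choose between two Lipschitz constants. To identify the limit equation we choose between two test functions. In this way bounded and unbounded $q$, as well as interior and boundary points, are covered by the same arguments. We quote only the theorem on sums and the estimates for $F(D^2h)=0$ which define the range of exponents. No result on degenerate equations is used, not even in the interior.

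Several ingredients have precedents. Imbert and Silvestre \cite{IS13} use the Ishii--Lions method for large $|q|$, and our choice of the Lipschitz constant is a form of the dichotomy in \cite[Proposition 3.1]{BKO}. Test functions adapted to an oblique direction are classical; see \cite{I91,BDL06}. Compactness from estimates that hold only above a small scale is familiar from \cite{S07,DS11}, and such estimates are proved by doubling variables in the theory of stochastic games \cite{LP18}. Our passage to the limit is a variant of the cutting lemma of \cite{IS13}. We do not recover the H\"older estimate of \cite{BKO} itself, which is valid for Pucci inequalities, since our argument uses the same operator $F$ at both points.

Section \ref{sec2} contains the assumptions and the statement of the theorem. We prove \eqref{intro} in Section \ref{sec3}, derive the improvement of flatness in Section \ref{sec4}, and iterate it in Section \ref{sec5}.

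\section{Preliminaries and main result}\label{sec2}

Points are written $x=(x',x_n)$. We let $B_r(x)$ be the open ball, and set $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_n>0\}$, $T_r=B_r\cap\{x_n=0\}$, $\Omega_r=\Omega\cap B_r$ and $\partial\Omega_r=\partial\Omega\cap B_r$. For a symmetric matrix $M$, $\norm{M}$ is its spectral radius.

The structural assumptions are those of \cite{BKO}. With $\mathbf n$ the inner unit normal and $0<\delta_0\le1$,
\begin{align}\label{obl}
\beta\cdot\mathbf n\ge\delta_0,\qquad |\beta|\le1\qquad\text{on }\partial\Omega,
\end{align}
and for some $0<\lambda\le\Lambda$,
\begin{align}\label{ell}
F(0)=0,\qquad \lambda\norm{P}\le F(M+P)-F(M)\le\Lambda\norm{P}\quad\text{whenever }P\ge0.
\end{align}
Let $\mathcal F$ be either the class of all operators satisfying \eqref{ell} or the subclass of convex ones. We use only that $\mathcal F$ is closed under locally uniform limits, under rotations, and under the scalings $F\mapsto t^{-1}F(t\,\cdot)$, $t>0$.

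We denote by $\alpha_0\in(0,1]$ the regularity exponent of the homogeneous problem. This means that there is $C_e\ge1$ with the following property. For every $F\in\mathcal F$ and every constant vector $\beta_0$ with
\begin{align}\label{b0}
|\beta_0|\le1,\qquad \beta_{0,n}:=\beta_0\cdot e_n\ge\delta_0,
\end{align}
bounded viscosity solutions satisfy
\begin{align}
F(D^2h)=0\text{ in }B_1^+,\quad \beta_0\cdot Dh=0\text{ on }T_1
\quad&\Longrightarrow\quad \norm{h}_{C^{1,\alpha_0}(\overline{B_{1/2}^+})}\le C_e\norm{h}_{L^\infty(B_1^+)},\label{HB}\\
F(D^2h)=0\text{ in }B_1
\quad&\Longrightarrow\quad \norm{h}_{C^{1,\alpha_0}(\overline{B_{1/2}})}\le C_e\norm{h}_{L^\infty(B_1)}.\label{HI}
\end{align}
By \cite[Theorem 1.2]{LZ18} and \cite[Corollary 5.7]{CC95}, such $\alpha_0$ and $C_e$ exist and depend only on $n,\lambda,\Lambda,\delta_0$. For convex operators one can take $\alpha_0=1$, by \cite[Theorem 1.3]{LZ18} and \cite[Theorem 6.6]{CC95}.

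\begin{thm}[Byun, Kim and Oh \cite{BKO}]\label{main}
Let $\Omega$ be a $C^1$ domain with $0\in\partial\Omega$, let $F\in\mathcal F$, $\gamma\ge0$ and $\alpha\in(0,\alpha_0)\cap\big(0,\frac1{1+\gamma}\big]$. Assume that $f\in C(\overline\Omega)$, that $g,\beta\in C^\alpha(\partial\Omega)$, and that \eqref{obl} holds. Then every bounded viscosity solution of
\begin{align*}
\begin{cases}
|Du|^\gamma F(D^2u)=f & \text{in } \Omega_1,\\
\beta\cdot Du=g & \text{on } \partial\Omega_1
\end{cases}
\end{align*}
belongs to $C^{1,\alpha}(\overline{\Omega_{1/2}})$, and
\begin{align*}
\norm{u}_{C^{1,\alpha}(\overline{\Omega_{1/2}})}\le C\left(\norm{u}_{L^\infty(\Omega_1)}+\norm{f}_{L^\infty(\Omega_1)}^{\frac1{1+\gamma}}+\norm{g}_{C^\alpha(\partial\Omega_1)}\right).
\end{align*}
The constant $C$ is determined by $n,\lambda,\Lambda,\alpha,\gamma,\delta_0$, $[\beta]_{C^\alpha(\partial\Omega_1)}$ and the $C^1$ modulus of $\partial\Omega_1$.
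\end{thm}

\begin{rmk}
Only \eqref{HB} is displayed in the definition of $\alpha_0$ in \cite{BKO}. The interior estimate \eqref{HI} is needed there too, in the final covering argument, because the conclusion includes interior points. We have therefore made it an explicit part of the meaning of $\alpha_0$; we do not claim that it follows from \eqref{HB}. Our $C^{1,\alpha}$ estimate at boundary points uses \eqref{HB} alone.
\end{rmk}

Viscosity solutions are understood as in \cite[Definition 2.1]{LZ18}.

\begin{defn}
A $C^2$ function $\phi$ is an \emph{upper} (resp.\ \emph{lower}) \emph{test function} for $u$ at $x$ if $u-\phi$ has a local maximum (resp.\ minimum) at $x$ relative to $\overline\Omega$. A continuous function $u$ is a viscosity solution of \eqref{equ} if every such $\phi$ satisfies, at $x$,
\begin{align*}
|D\phi|^\gamma F(D^2\phi)\ge f\ \ (\text{resp.}\le f)\quad\text{if }x\in\Omega,\qquad
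\beta\cdot D\phi\ge g\ \ (\text{resp.}\le g)\quad\text{if }x\in\partial\Omega.
\end{align*}
An inequality such as $|\beta\cdot Du|\le k$ means that $\beta\cdot D\phi\ge-k$ for upper test functions and $\beta\cdot D\phi\le k$ for lower ones. The same convention applies to the equation.
\end{defn}

We recall the theorem on sums \cite[Theorem 3.2]{CIL92} in the form we need. As usual, $\overline J^{2,+}$ and $\overline J^{2,-}$ are the closures of the second order superjet and subjet. Viscosity inequalities extend to them by continuity.

\begin{lem}\label{sums}
Let $v,w$ be continuous in an open set, and let $v(x)-w(y)-\psi(x-y)$ have a local maximum at $(\bar x,\bar y)$, with $\psi$ of class $C^2$ near $\bar x-\bar y$. Put $p=D\psi(\bar x-\bar y)$ and $Z=D^2\psi(\bar x-\bar y)$. For each $\mu>0$ there are symmetric matrices $X,Y$ with $(p,X)\in\overline J^{2,+}v(\bar x)$, $(p,Y)\in\overline J^{2,-}w(\bar y)$ and
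\begin{align}\label{XY}
X\xi\cdot\xi-Y\zeta\cdot\zeta\le(Z+2\mu Z^2)(\xi-\zeta)\cdot(\xi-\zeta)\qquad\text{for all }\xi,\zeta\in\R^n.
\end{align}
\end{lem}

The next fact is standard, and we include its proof for completeness.

\begin{lem}\label{class}
If $h\in C^1(\overline{B_R^+})$ satisfies $\beta_0\cdot Dh=0$ on $T_R$ in the viscosity sense, then $\beta_0\cdot Dh(0)=0$.
\end{lem}

\begin{proof}
Let $b=Dh(0)$, $\delta>0$ and $\phi(x)=b\cdot x-\delta x_n-\delta|x|^2/r$. For small $r$, the function $h-\phi$ is strictly increasing in $x_n$ on $\overline{B_r^+}$, and it is larger on $\{|x|=r\}$ than at $0$. Its minimum over $\overline{B_r^+}$ is thus attained on $T_r$. There $\beta_0\cdot D\phi\le0$, so $\beta_0\cdot b\le3\delta$. Let $\delta\to0$, and repeat with $-h$.
\end{proof}

\section{Approximate Lipschitz estimates up to the boundary, uniformly in $q$}\label{sec3}

The following class contains all the rescaled solutions that will occur.

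\begin{defn}\label{eps}
Let $0<\epsilon\le\delta_0/2$. We call $u\in C(\overline{\Omega_1})$ an \emph{$\epsilon$-solution} if $|u|\le1$, if
\begin{align}\label{epseq}
\big|\,|Du-q|^\gamma F(D^2u)\big|\le\epsilon\quad\text{in }\Omega_1
\end{align}
for some $q\in\R^n$ and some $F$ satisfying \eqref{ell}, and if one of the following holds.
\begin{enumerate}
\item[(I)] $\Omega_1=B_1$.
\item[(B)] $\Omega_1=\{x\in B_1:x_n>\varphi(x')\}$, where $\varphi:\R^{n-1}\to\R$ is $\epsilon$-Lipschitz with $\varphi(0)=0$, and
\begin{align}\label{epsbc}
|\beta\cdot Du|\le\epsilon,\qquad|\beta-\beta_0|\le\epsilon\qquad\text{on }\partial\Omega_1
\end{align}
for a vector field $\beta$ and a constant vector $\beta_0$ satisfying \eqref{b0}.
\end{enumerate}
In case (I) we put $\beta_0=e_n$.
\end{defn}

\begin{prop}\label{lip}
There is $C_0=C_0(\lambda,\Lambda,\delta_0)$ such that every $\epsilon$-solution satisfies
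\begin{align*}
|u(x)-u(y)|\le C_0(|x-y|+\epsilon)\qquad\text{for all }x,y\in\overline{\Omega_{1/2}}.
\end{align*}
\end{prop}

\begin{proof}
Step 1. We introduce a norm for which $\beta_0$ is orthogonal to $\{x_n=0\}$. Let $c=\delta_0/3$ and
\begin{align*}
A\xi=\tfrac12\big(\beta_{0,n}\xi'-\xi_n\beta_0',\ \xi_n\big),\qquad N(\xi)=|A\xi|.
\end{align*}
Then $A\beta_0=\frac12\beta_{0,n}e_n$ and $A^{-1}\zeta=\frac2{\beta_{0,n}}\big((\zeta',0)+\zeta_n\beta_0\big)$, so $A$ and $A^{-1}$ have operator norms at most $1$ and $1/c$. Hence, for $\xi\ne0$,
\begin{align*}
c|\xi|\le N(\xi)\le|\xi|,\qquad c\le|DN(\xi)|\le1,\qquad\beta_0\cdot DN(\xi)=\frac{\beta_{0,n}\,\xi_n}{4N(\xi)}.
\end{align*}
In case (B), let $x\in\partial\Omega_1$ and $y\in\overline{\Omega_1}\setminus\{x\}$. Then $x_n-y_n\le\varphi(x')-\varphi(y')\le\epsilon|x-y|$, and therefore
\begin{align}\label{geo}
\beta(x)\cdot DN(x-y)\le\frac\epsilon{4c}+\epsilon\le\frac\epsilon c,\qquad\beta(x)\cdot e_n\ge\delta_0-\epsilon\ge c.
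\end{align}

Step 2. We choose the test function. Put
\begin{align*}
K=\frac{32}{c^2},\qquad L_0=\frac{4K}c+\frac{4(1+K\Lambda)}{\lambda c^2},\qquad
L=\begin{cases}L_0&\text{if }|q|\ge3L_0,\\ 16L_0/c&\text{if }|q|<3L_0.\end{cases}
\end{align*}
With either value of $L$,
\begin{align}\label{avoid}
cL/4\le|p|\le2L\quad\Longrightarrow\quad|p-q|\ge1.
\end{align}
Let $\eta=2L\epsilon/c^2$. We may assume $\eta\le1$, since otherwise $|u(x)-u(y)|\le2\eta$ and we are done. Let $\omega(t)=t-t^2/8$, so that $\frac12\le\omega'\le1$ on $[0,2]$ and $\omega''=-\frac14$. Fix $z\in\overline{\Omega_{1/2}}$, and for $x,y\in\overline{\Omega_1}$ define
\begin{align*}
\Phi(x,y)=u(x)-u(y)-L\omega(N(x-y))-KN(x-z)^2+\eta(x_n+y_n).
\end{align*}
It suffices to prove that $\Phi\le2\eta$. Indeed, taking $x=z$ then gives $u(z)-u(y)\le L|z-y|+4\eta$, and the proposition follows with $C_0=128L_0/c^3$.

Suppose instead that $\Phi$ has a maximum larger than $2\eta$, attained at $(x,y)$. Then $x\ne y$ and
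\begin{align*}
L\omega(N(x-y))+KN(x-z)^2<2.
\end{align*}
Hence $|x-z|<1/4$ and $|x-y|<4/(cL)\le1/4$, so $x,y\in B_1$. Freezing one variable in $\Phi$ gives an upper test function for $u$ at $x$ and a lower one at $y$. Their gradients are
\begin{align*}
p_x=p+2KA^TA(x-z)-\eta e_n,\qquad p_y=p+\eta e_n,\qquad\text{where }p=L\omega'(N(x-y))DN(x-y).
\end{align*}
We have $cL/2\le|p|\le L$, and both $p_x$ and $p_y$ are within $K\le cL/4$ of $p$. By \eqref{avoid},
\begin{align}\label{far}
|p_x-q|\ge1,\qquad|p_y-q|\ge1.
\end{align}

Step 3. Neither point lies on $\partial\Omega_1$. Only case (B) has to be considered. The vector $A^TA(x-z)$ equals $N(x-z)DN(x-z)$ if $x\neq z$, and vanishes otherwise. So if $x\in\partial\Omega_1$, then \eqref{geo} gives
\begin{align*}
\beta(x)\cdot p_x\le(L+K)\frac\epsilon c-c\eta=-(L-K)\frac\epsilon c<-\epsilon.
\end{align*}
If $y\in\partial\Omega_1$, then \eqref{geo} and $DN(x-y)=-DN(y-x)$ give
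\begin{align*}
\beta(y)\cdot p_y\ge-L\frac\epsilon c+c\eta=L\frac\epsilon c>\epsilon.
\end{align*}
Each of these contradicts \eqref{epsbc}.

Step 4. Now $x,y\in\Omega_1$. We apply Lemma \ref{sums} with $\psi=L\,\omega\circ N$, including the last two terms of $\Phi$ in $v$ and $w$. We obtain $X,Y$ satisfying \eqref{XY} and
\begin{align*}
(p_x,X+2KA^TA)\in\overline J^{2,+}u(x),\qquad(p_y,Y)\in\overline J^{2,-}u(y).
\end{align*}
By \eqref{epseq} and \eqref{far}, $F(X+2KA^TA)\ge-1$ and $F(Y)\le1$. Thus \eqref{ell} yields
\begin{align}\label{upper}
F(Y)-F(X)\le2+2K\Lambda.
\end{align}
On the other hand, \eqref{XY} with $\xi=\zeta$ shows that $X\le Y$. Let $e=(x-y)/N(x-y)$. Then $|e|\le1/c$ and $N(x-y+te)=N(x-y)+t$ for small $t$, so $Ze\cdot e=-L/4$. Taking $\xi=-\zeta=e$ in \eqref{XY}, with $\mu$ small, we get
\begin{align*}
(X-Y)e\cdot e\le-L+8\mu|Ze|^2\le-L/2.
\end{align*}
Consequently $F(Y)-F(X)\ge\lambda\norm{Y-X}\ge\lambda c^2L/2$. Since $L\ge L_0$, this contradicts \eqref{upper}.
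\end{proof}

\section{Improvement of flatness}\label{sec4}

We first show that $\epsilon$-solutions converge to solutions of the homogeneous problem as $\epsilon\to0$. We write $G=B_{1/2}$ in case (I) and $G=B_{1/2}^+\cup T_{1/2}$ in case (B).

\begin{lem}\label{limit}
Let $\epsilon_k\to0$, and let $u_k$ be $\epsilon_k$-solutions, all of type {\rm(I)} or all of type {\rm(B)}, with data $\Omega^k,F_k,q_k,\beta^k,\beta_0^k$. Along a subsequence, $F_k\to F$ locally uniformly, $\beta_0^k\to\beta_0$, and
\begin{align}\label{conv}
\sup_{\overline{\Omega^k_{1/2}}}|u_k-h|\to0
\end{align}
for a Lipschitz function $h:\R^n\to\R$. Moreover, $F(D^2h)=0$ in the interior of $G$, and in case {\rm(B)} also $\beta_0\cdot Dh=0$ on $T_{1/2}$, in the viscosity sense.
\end{lem}

\begin{proof}
The functions
\begin{align*}
h_k(x)=\min\big\{u_k(y)+C_0|x-y|:y\in\overline{\Omega^k_{1/2}}\big\}
\end{align*}
are $C_0$-Lipschitz on $\R^n$. By Proposition \ref{lip}, $u_k-C_0\epsilon_k\le h_k\le u_k$ on $\overline{\Omega^k_{1/2}}$. The $F_k$ are also uniformly Lipschitz, so the convergence statements follow from the Arzel\`a--Ascoli theorem.

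We prove that $h$ is a supersolution. The subsolution property then follows by considering $-u_k$, $-q_k$ and $-F_k(-\,\cdot)$. Suppose that the supersolution inequality fails for a test function $\phi$ at $x_0\in G$. We may take $\phi$ to be a quadratic polynomial, with Hessian $M$, such that $h-\phi$ has a strict local minimum at $x_0$ relative to $G$. There are two possibilities:
\begin{enumerate}
\item[(a)] $x_0$ is an interior point of $G$ and $F(M)>0$;
\item[(b)] we are in case (B), $x_0\in T_{1/2}$ and $\beta_0\cdot D\phi(x_0)>0$.
\end{enumerate}
In (b) we replace $\phi$ by $\phi-\delta x_n+Rx_n^2$ with $\delta>0$ small and $R$ large, as in \cite[Proposition 2.1]{LZ18}. This preserves (b) and the strict local minimum, and makes $F(M)>0$. So $F(M)>0$ in both situations. By \eqref{ell}, there are a unit vector $e$ and $m>0$ with $Me=me$.

Choose a small ball $B$ centered at $x_0$ with $\overline B\subset B_{1/2}$, and then a small $t>0$, so that both functions
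\begin{align*}
h-\phi\qquad\text{and}\qquad h-\phi-t\,e\cdot x
\end{align*}
are strictly larger on $\partial B\cap G$ than at $x_0$. In (a) we also require $\overline B$ to lie in the interior of $G$. In (b) we also require $\beta_0\cdot D\phi\ge2t$ on $\overline B$.

Let $x_k$ and $y_k$ be minimum points, over $\overline B\cap\overline{\Omega^k}$, of $u_k-\phi$ and $u_k-\phi-t\,e\cdot x$ respectively. For large $k$ they lie in the open ball $B$. This follows from \eqref{conv}, because $x_0+\epsilon_ke_n\in\overline{\Omega^k}$ is a competitor, while points of $\partial B\cap\overline{\Omega^k}$ can accumulate only on $\partial B\cap G$. We thus have lower test functions for $u_k$ at $x_k$ and $y_k$, both with Hessian $M$, and with gradients
\begin{align*}
p_k=D\phi(x_k),\qquad\tilde p_k=D\phi(y_k)+te.
\end{align*}
For large $k$ neither point lies on $\partial\Omega^k$. In (a) this holds because $\overline B\subset\Omega^k$. In (b) it follows from \eqref{epsbc}, since $\beta_0\cdot p_k\ge t$, $\beta_0\cdot\tilde p_k\ge t$, and $\beta^k\to\beta_0$ uniformly.

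Adding the two inequalities
\begin{align*}
(u_k-\phi)(x_k)\le(u_k-\phi)(y_k),\qquad(u_k-\phi)(y_k)-t\,e\cdot y_k\le(u_k-\phi)(x_k)-t\,e\cdot x_k
\end{align*}
gives $e\cdot(y_k-x_k)\ge0$. Hence
\begin{align*}
(\tilde p_k-p_k)\cdot e=m\,e\cdot(y_k-x_k)+t\ge t,
\end{align*}
and at least one of $p_k,\tilde p_k$ is at distance $t/2$ or more from $q_k$. At the corresponding point, \eqref{epseq} gives $F_k(M)\le(2/t)^\gamma\epsilon_k$. Letting $k\to\infty$, we obtain $F(M)\le0$, a contradiction.
\end{proof}

\begin{lem}\label{flat}
Let $0<\alpha<\alpha_0$ and $C_1=2C_e+1$. There are $\rho\in(0,1/4)$ and $\epsilon_0\in(0,\delta_0/2]$, depending only on $n,\lambda,\Lambda,\delta_0,\gamma,\alpha$, with the following property. For every $\epsilon_0$-solution $u$ with $F\in\mathcal F$ there is $b\in\R^n$ such that
\begin{align*}
|b|\le C_1,\qquad|u(x)-u(0)-b\cdot x|\le\rho^{1+\alpha}\quad\text{in }\Omega_\rho,
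\end{align*}
and, in case {\rm(B)}, $\beta_0\cdot b=0$.
\end{lem}

\begin{proof}
Fix $\rho\in(0,1/4)$ with $4C_e\rho^{1+\alpha_0}\le\frac12\rho^{1+\alpha}$. If no $\epsilon_0$ works, there are $\epsilon_k$-solutions $u_k$ of one type, with $\epsilon_k\to0$ and $F_k\in\mathcal F$, for which the conclusion fails. Let $h,F,\beta_0$ be given by Lemma \ref{limit}. Then $F\in\mathcal F$ and $|h|\le1$ in $G$. We apply \eqref{HB} or \eqref{HI} to $h(x/2)$. With $b=Dh(0)$, this gives $|b|\le2C_e$ and
\begin{align*}
|h(x)-h(0)-b\cdot x|\le4C_e\rho^{1+\alpha_0}\le\tfrac12\rho^{1+\alpha}\qquad\text{in }G\cap\overline{B_\rho}.
\end{align*}
In case (I) let $b_k=b$. In case (B) let $b_k=b-(\beta_0^k\cdot b)\,e_n/\beta^k_{0,n}$. Then $\beta_0^k\cdot b_k=0$, and $b_k\to b$ because $\beta_0\cdot b=0$ by Lemma \ref{class}. Points of $\Omega^k_\rho$ accumulate only in $G\cap\overline{B_\rho}$, so \eqref{conv} yields
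\begin{align*}
\limsup_{k\to\infty}\ \sup_{x\in\Omega^k_\rho}|u_k(x)-u_k(0)-b_k\cdot x|\le\tfrac12\rho^{1+\alpha}.
\end{align*}
Thus the conclusion holds for $u_k$ when $k$ is large, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

It remains to carry out the standard iteration. Let $\alpha$ be as in Theorem \ref{main}, take $\rho,\epsilon_0,C_1$ from Lemma \ref{flat}, and set
\begin{align*}
C_2=\frac{C_1}{1-\rho^\alpha},\qquad\epsilon_1=\frac{\epsilon_0}{1+C_2}.
\end{align*}

\begin{lem}\label{point}
Let $u$ be an $\epsilon_1$-solution with $F\in\mathcal F$ and $u(0)=0$. In case {\rm(B)} assume in addition that
\begin{align}\label{decay}
|\beta\cdot Du|\le\epsilon_1|x|^\alpha,\qquad|\beta-\beta_0|\le\epsilon_1|x|^\alpha\qquad\text{on }\partial\Omega_1.
\end{align}
Then there is $b\in\R^n$ with $|b|\le C_2$ and $|u(x)-b\cdot x|\le(1+C_2)\rho^{-2}|x|^{1+\alpha}$ in $\Omega_1$.
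\end{lem}

\begin{proof}
Starting from $b_0=0$, we construct vectors $b_k$, orthogonal to $\beta_0$ in case (B), such that
\begin{align*}
|u(x)-b_k\cdot x|\le\rho^{k(1+\alpha)}\quad\text{in }\Omega_{\rho^k},\qquad|b_{k+1}-b_k|\le C_1\rho^{k\alpha}.
\end{align*}
Suppose that $b_0,\dots,b_k$ have been found, so that $|b_k|\le C_2$. Let $r=\rho^k$ and
\begin{align*}
v(x)=\frac{u(rx)-r\,b_k\cdot x}{r^{1+\alpha}},\qquad F_r(M)=r^{1-\alpha}F(r^{\alpha-1}M),\qquad q_r=r^{-\alpha}(q-b_k).
\end{align*}
Then $F_r\in\mathcal F$ and $v(0)=0$. In $(r^{-1}\Omega)\cap B_1$ we have $|v|\le1$ and
\begin{align*}
\big|\,|Dv-q_r|^\gamma F_r(D^2v)\big|\le r^{1-\alpha(1+\gamma)}\epsilon_1\le\epsilon_0.
\end{align*}
In case (B) the rescaled boundary is again an $\epsilon_1$-Lipschitz graph. On it, \eqref{decay} and $\beta_0\cdot b_k=0$ give
\begin{align*}
|\beta(rx)\cdot Dv|\le\epsilon_1+r^{-\alpha}|(\beta(rx)-\beta_0)\cdot b_k|\le(1+C_2)\epsilon_1=\epsilon_0.
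\end{align*}
So $v$ is an $\epsilon_0$-solution. If $\tilde b$ is the vector that Lemma \ref{flat} provides for $v$, then $b_{k+1}=b_k+r^\alpha\tilde b$ has the required properties.

The $b_k$ converge to a vector $b$ with $|b-b_k|\le C_2\rho^{k\alpha}$. For $x\in\Omega$ with $\rho^{k+1}\le|x|<\rho^k$ we conclude that $|u(x)-b\cdot x|\le(1+C_2)\rho^{k(1+\alpha)}\le(1+C_2)\rho^{-2}|x|^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing $u$ by a constant and rescaling $F$, we may assume that $\norm u_{L^\infty}$, $\norm f_{L^\infty}$ and $\norm g_{C^\alpha}$ are at most $1$. Below, $C$ denotes constants with the dependence stated in the theorem. We shall find, for each $z\in\overline{\Omega_{1/2}}$, an affine function $l_z$ such that
\begin{align}\label{taylor}
|Dl_z|\le C,\qquad|u(x)-l_z(x)|\le C|x-z|^{1+\alpha}\quad\text{for all }x\in\Omega_1.
\end{align}

Step 1. We prove \eqref{taylor} for every $z\in\partial\Omega_{3/4}$. Translate and rotate so that $z=0$ and $\mathbf n(0)=e_n$. There is $s\in(0,1/4]$, determined by $\epsilon_1$, $\alpha$, $[\beta]_{C^\alpha}$ and the $C^1$ modulus of the boundary, such that $[\beta]_{C^\alpha}s^\alpha\le\epsilon_1$ and such that $(s^{-1}\Omega)\cap B_1$ is the part of $B_1$ above an $\epsilon_1$-Lipschitz graph through $0$. Put
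\begin{align*}
\beta_0=\beta(0),\qquad a=\frac{g(0)}{\beta_{0,n}}e_n,\qquad R=\frac3{\delta_0\epsilon_1},\qquad v(x)=\frac{u(sx)-u(0)-s\,a\cdot x}R.
\end{align*}
Then $|a|\le1/\delta_0$ and $|v|\le1$. For an operator $\tilde F\in\mathcal F$, the function $v$ solves
\begin{align*}
\Big|Dv+\frac{sa}R\Big|^\gamma\tilde F(D^2v)=\frac{s^{2+\gamma}}{R^{1+\gamma}}f(sx),\qquad
\beta(sx)\cdot Dv=\frac sR\Big(g(sx)-g(0)-(\beta(sx)-\beta_0)\cdot a\Big).
\end{align*}
The two right-hand sides are bounded in absolute value by $\epsilon_1$ and $\epsilon_1|x|^\alpha$, and $|\beta(sx)-\beta_0|\le\epsilon_1|x|^\alpha$. Lemma \ref{point} gives \eqref{taylor} for $|x-z|<s$. For $|x-z|\ge s$ it follows from the boundedness of $u$ and $l_z$.

Step 2. Let $z\in\Omega\cap\overline{B_{1/2}}$ and $d=\min\{\dist(z,\partial\Omega),1/4\}$. If $d<1/4$, let $l=l_{\bar z}$, where $\bar z\in\partial\Omega_{3/4}$ is a boundary point nearest to $z$. If $d=1/4$, let $l=0$. In both cases
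\begin{align}\label{near}
|Dl|\le C,\qquad|u(x)-l(x)|\le C(|x-z|+d)^{1+\alpha}\quad\text{in }\Omega_1.
\end{align}
For $R\geq1$ consider
\begin{align*}
w(x)=\frac{(u-l)(z+dx)-(u-l)(z)}{Rd^{1+\alpha}},\qquad x\in\overline{B_1}.
\end{align*}
It satisfies $|w|\le C/R$. It also satisfies \eqref{epseq} with $q=-Dl/(Rd^\alpha)$, an operator in $\mathcal F$, and right-hand side $d^{1-\alpha(1+\gamma)}R^{-1-\gamma}\le1/R$. Hence $w$ is an $\epsilon_1$-solution of type (I) for a suitable $R\le C$. With $b$ from Lemma \ref{point}, the function
\begin{align*}
l_z(x)=l(x)+(u-l)(z)+Rd^\alpha\,b\cdot(x-z)
\end{align*}
satisfies \eqref{taylor} for $|x-z|<d$. For $|x-z|\ge d$ we have $|l_z-l|\le Cd^{1+\alpha}+Cd^\alpha|x-z|\le C|x-z|^{1+\alpha}$, and \eqref{taylor} follows from \eqref{near}.

Step 3. By \eqref{taylor}, $u$ is differentiable on $\overline{\Omega_{1/2}}$ and $Du(z)=Dl_z$ is bounded by $C$. Let $z,\tilde z\in\overline{\Omega_{1/2}}$ with $0<r=|z-\tilde z|\le s$. The set $\Omega\cap B_r(z)$ contains a ball of radius $r/4$. Indeed, its center can be taken at $z$ if $\dist(z,\partial\Omega)\ge r/4$, and otherwise at $\bar z+\frac r2\mathbf n(\bar z)$, where $\bar z$ is a nearest boundary point. On this ball \eqref{taylor} gives $|l_z-l_{\tilde z}|\le Cr^{1+\alpha}$. Therefore
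\begin{align*}
|Du(z)-Du(\tilde z)|\le C|z-\tilde z|^\alpha.
\end{align*}
For $|z-\tilde z|>s$ the same inequality follows from $|Du|\le C$. This completes the proof.
\end{proof}

\end{document}
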